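\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{A Pythagorean law for anticommuting matrices and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be the least dimension of $k$ pairwise anticommuting complex matrices whose squares have rank at least $r$. We prove that
\begin{itemize}
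\item $\ln n=\sqrt{\ln^2k+\ln^2r}$, up to an error of lower order, which stays bounded when $r=\Omega(n)$.
\end{itemize}
We also show that
\begin{enumerate}
\item\label{abs:1} the maximum of $\rk(e_1^2)+\dots+\rk(e_k^2)$ over anticommuting $n\times n$ matrices is $n^{\sqrt2+o(1)}$,
\item\label{abs:2} the largest anticommuting family of $n\times n$ matrices of rank at least $2n/3$ has size $\exp(\Theta(\sqrt{\ln n}))$,
\item\label{abs:3} writing $(x_1^2+\dots+x_k^2)(y_1^2+\dots+y_r^2)$ as a sum of squares of complex bilinear forms takes $\exp\sqrt{\ln^2k+\ln^2r}$ squares, up to a polylogarithmic factor.
\end{enumerate}
\ref{abs:1} and \ref{abs:2} settle two problems of Hrube\v{s}, who proved the upper bounds $O(n^2)$ and $O(n)$. \ref{abs:3} solves Hurwitz's problem over $\C$ asymptotically, for all $k$ and $r$. The lower bounds on dimension rely on OpenAI's Euclidean pricing theorem.
\end{abstract}

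\section{Introduction}

Matrices $e_1,\dots,e_k\in\C^{n\times n}$ form an \emph{anticommuting family} if $e_ie_j+e_je_i=0$ for all $i\neq j$. For invertible matrices, the theory of Clifford algebras gives $k\le2\log_2n+1$ (see \cite{Shapiro}). Hrube\v{s} \cite{Hrubes} asked how much of this survives for singular matrices. He raised two problems.

\begin{question}\label{q:sum}
How large can $\sum_i\rk(e_i^2)$ be?
\end{question}
\begin{question}\label{q:large}
How large can $k$ be if all the ranks $\rk(e_i)$ are at least $2n/3$?
\end{question}

\noindent
He expected the answers $O(n\log n)$ and $O(\log n)$, and proved the bounds $O(n^2)$ and $O(n)$. We know of no later improvement of either bound. In this paper we determine how the size of a family, the ranks of the squares, and the dimension constrain each other. The answers turn out to be $n^{\sqrt2+o(1)}$ and $\exp(\Theta(\sqrt{\ln n}))$.

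The questions grew out of a problem posed by Hurwitz \cite{Hurwitz} in 1898. Let $\sigma(k,r)$ be the least $N$ for which there is an identity
\begin{equation}\label{eq:sos}
(x_1^2+\dots+x_k^2)(y_1^2+\dots+y_r^2)=f_1^2+\dots+f_N^2
\end{equation}
with complex bilinear forms $f_j(x,y)$. The Hurwitz--Radon theorem describes the cases where $\sigma(k,r)=r$; the monograph \cite{Shapiro} covers the later history, and \cite{HWY} the connection with arithmetic circuits. A small formula (\ref{eq:sos}) yields a large anticommuting family. In this way Hrube\v{s}'s later bound $\sigma(k,k)=O(k^{1.62})$ \cite{Hrubes24} disproved his conjectured answer to Question \ref{q:sum}. Gaspers \cite[Theorem 35]{Gaspers} has recently shown that $\sigma(k,k)\le k^{\sqrt2}(\ln k)^{O(1)}$. In the other direction, Raz \cite{Raz} reports that Liu and Sra derived a lower bound for the sum-of-squares problem from the Euclidean pricing theorem of OpenAI \cite{OAI}. We determine $\sigma(k,r)$ within a polylogarithmic factor for all $k$ and $r$, and we characterise when $\sigma(k,r)=O(r)$.

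We too use the pricing theorem, which we quote without proof. Two obstacles stand between it and our results. First, a family obtained from (\ref{eq:sos}) has $e_1^2=\dots=e_k^2$, whereas in general the squares are unrelated. Lower bounds on $\sigma$ therefore do not bound the quantities in Questions \ref{q:sum} and \ref{q:large}. Second, a direct use of prices is not accurate enough. It gives only $\exp(O(\ln^{2/3}n))$ in Question \ref{q:large}, and it misses $\sigma(k,k)$ by a factor $\exp(O(\sqrt{\ln k}))$.

\section{The rank of anticommuting families}\label{sec:results}

Let $\nu(k,r)$ be the least $n$ for which there is an anticommuting family $e_1,\dots,e_k\in\C^{n\times n}$ with $\rk(e_i^2)\ge r$ for all $i$. Throughout the paper, $k\ge2$, $r\ge1$, and
\[
a:=\ln k\,,\qquad b:=\ln r\,,\qquad c:=\sqrt{a^2+b^2}\,,\qquad g:=c-b=\frac{a^2}{b+c}\,.
\]
Our main result is the following.

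\begin{theorem}\label{thm:main}
$|\ln\nu(k,r)-c|\le O(\sqrt g+1)$.
\end{theorem}

\noindent
Equivalently, $\ln(\nu(k,r)/r)=g\pm O(\sqrt g+1)$. The theorem thus determines the exponent of the ratio $\nu(k,r)/r$, however slowly the ratio grows. This allows us to answer both questions.

\begin{theorem}\label{thm:sum}
The maximum of $\sum_i\rk(e_i^2)$ over anticommuting families in $\C^{n\times n}$ lies between $n^{\sqrt2}(\ln n)^{-O(1)}$ and $n^{\sqrt2}\exp(O(\sqrt{\ln n}))$.
\end{theorem}

\begin{theorem}\label{thm:large}
Fix $1/2<\rho<1$. The maximum size of an anticommuting family in $\C^{n\times n}$ whose members have rank at least $\rho n$ is $\exp(\Theta(\sqrt{\ln n}))$.
\end{theorem}

\noindent
The assumption $\rho>1/2$ is necessary, since a matrix of rank $n/2$ can have square zero, and then all its multiples anticommute. The lower estimate in Theorem \ref{thm:sum} also follows from \cite{Gaspers}.

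Sum-of-squares formulas obey the same law, with a better error term when $g$ is large.

\begin{theorem}\label{thm:sos}
For all $k,r\ge2$,
\begin{enumerate}
\item\label{sos:1} $|\ln\sigma(k,r)-c|\le O(\ln(c+2))$,
\item\label{sos:2} $|\ln\sigma(k,r)-c|\le O(\sqrt g+1)$.
\end{enumerate}
\end{theorem}

\noindent
Since $a^2=g(2b+g)$, the number $g$ is bounded exactly when $a=O(\sqrt b)$. Hence:

\begin{cor}\label{cor:sos}
$\sigma(k,k)$ is within a factor $(\ln k)^{O(1)}$ of $k^{\sqrt2}$. Moreover, $\sigma(k,r)=O(r)$ if and only if $\ln k=O(\sqrt{\ln r})$.
\end{cor}

\noindent
For comparison, $\sigma(k,r)=r$ forces $k=O(\ln r)$. The lower bounds on $\sigma$ apply, in particular, to real and integer formulas.

\paragraph{Notation and organisation}
Implied constants are absolute, except that in Theorem \ref{thm:large} they depend on $\rho$. We write $[k]$ for $\{1,\dots,k\}$ and $\ket i$ for a standard basis vector. The norm and inner product in the plane are $|u|$ and $\ip uv$. The number of partitions of $m$ is $p(m)$.

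Section \ref{sec:examples} contains the constructions. In Section \ref{sec:lower} we introduce prices, deal with unequal squares, and prove Theorem \ref{thm:sum}. Theorems \ref{thm:main} and \ref{thm:large} are proved in Section \ref{sec:sharp}, and Theorem \ref{thm:sos} in Section \ref{sec:sos}.

\section{Examples of large families}\label{sec:examples}

\paragraph{Example 1 -- families from formulas}
This conversion is taken from \cite{Hrubes}. Write the vector $(f_1,\dots,f_N)^t$ of (\ref{eq:sos}) as $\sum_ix_iU_iy$, with $U_i\in\C^{N\times r}$. Then
\begin{equation}\label{eq:hurwitz}
U_i^tU_j+U_j^tU_i=2\delta_{ij}I_r\,,
\end{equation}
so the matrices
\[
e_i:=\begin{pmatrix}0&U_i^t&0\\0&0&U_i\\0&0&0\end{pmatrix}
\]
anticommute, and satisfy $\rk(e_i^2)=r$ and $e_i^3=0$. They also anticommute with $J:=I_r\oplus(-I_N)\oplus I_r$. In particular, $\nu(k,r)\le\sigma(k,r)+2r$.

\paragraph{Example 2 -- formulas from vertex operators}
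Partition numbers also underlie the bound for $k=r$ in \cite{Gaspers}. We need a construction which loses only a constant factor when $g$ is bounded. It uses the standard commutation rule for vertex operators (see \cite{Kac}).

\begin{prop}\label{prop:partition}
For $\lambda\ge2$ and $\mu\ge0$, there is a formula (\ref{eq:sos}) with $p(\lambda)-p(\lambda-1)$ variables $x_i$, with $p(\mu)$ variables $y_j$, and with at most $4p(\lambda+\mu)$ squares.
\end{prop}

\begin{proof}
Let $d:=2\lambda-1$, $\xi_0:=\sqrt d$ and $\eta_0:=-\sqrt d$. We work with formal power series in variables $\xi_m,\eta_m$ ($m\ge1$), each of weight $m$. For a series $f$, let $f_{s,s'}$ be its part of weight $s$ in $\xi$ and weight $s'$ in $\eta$. We identify this part with its $p(s)\times p(s')$ matrix of coefficients. Put
\[
R_l:=\sum_{m=0}^l\xi_m\eta_{l-m}\,,\qquad \Gamma:=\exp\Big(\sum_{l\ge1}(l-1)!\,R_l\Big)\,.
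\]
Thus $R_0=-d$, and $R_l$ has total weight $l$.

\begin{claim*}
$\rk(\Gamma_{\lambda,\lambda})\ge p(\lambda)-p(\lambda-1)$.
\end{claim*}

\begin{proof}
We first show that the block matrix $(\Gamma_{s,s'})_{0\le s,s'\le\lambda}$ is invertible. For this we may set the variables of weight above $\lambda$ to zero. Then $\Gamma$ is the product of an invertible series in $\xi$, an invertible series in $\eta$, and $\exp(\beta)$, where $\beta=\sum_{m,m'\in[\lambda]}(m+m'-1)!\,\xi_m\eta_{m'}$. The first two factors act by invertible row and column operations. The form $\beta$ is positive definite, because $(m+m'-1)!=\int_0^\infty t^{m+m'-1}e^{-t}dt$. So $\beta=\sum_{j\in[\lambda]}\ell_j(\xi)\ell_j(\eta)$ for independent real linear forms $\ell_j$, and $\exp(\beta)=\sum_\alpha\ell^\alpha(\xi)\ell^\alpha(\eta)/\alpha!$. The products $\ell^\alpha$ span the polynomial ring, so the block matrix of $\exp(\beta)$ is positive definite.

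It follows that the columns of $\Gamma_{\lambda,0},\dots,\Gamma_{\lambda,\lambda}$ together span a space of dimension $p(\lambda)$. The derivation $D:=\sum_{m\ge0}\eta_m\,\partial/\partial\eta_{m+1}$ sends $R_l$ to $R_{l-1}$. Hence $D\Gamma=(-d+\sum_{l\ge1}l!\,R_l)\Gamma$. The series $(\sum_{l\ge1}l!\,R_l)\Gamma$ arises from $\Gamma$ by multiplying each monomial by its total weight. Therefore
\[
D\Gamma_{\lambda,s+1}=(\lambda+s-d)\,\Gamma_{\lambda,s}\,.
\]
For $s\le\lambda-2$ the scalar is non-zero, so the columns of $\Gamma_{\lambda,s}$ are combinations of those of $\Gamma_{\lambda,s+1}$. The blocks with $s<\lambda$ thus contribute at most $\rk(\Gamma_{\lambda,\lambda-1})\le p(\lambda-1)$ to the dimension.
\end{proof}

Grade $\C[z_1,z_2,\dots]$ by $\deg z_j=j$. Its part $\F_m$ of degree $m$ has dimension $p(m)$. For an integer $j$, let $P(j):=\sum_{m\ge0}\xi_mj^m$ and $Q(j):=\sum_{m\ge0}\eta_m(-j)^m$. Define
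\[
V_P(t):=\exp\Big(\sum_{j\ge1}P(j)t^j\frac{z_j}{j}\Big)\exp\Big(\sum_{j\ge1}P(-j)t^{-j}\frac{\partial}{\partial z_j}\Big)=\sum_{s\in\mathbb Z}V_P[s]\,t^s\,,
\]
and define $V_Q(t)$ in the same way. The operator $V_P[s]$ raises the degree by $s$.

Consider $V_Q(1)V_P(t)$ and $V_P(t)V_Q(1)$. In both products we move the derivatives to the right, using $e^{u\partial/\partial z}e^{vz}=e^{uv}e^{vz}e^{u\partial/\partial z}$, and we keep the component mapping $\F_\mu$ to $\F_\mu$. This gives
\begin{align}
\sum_sV_Q[-s]V_P[s]\,t^s&=\exp\Big(\sum_{l\ge0}R_lL_l(t)\Big)M(t)\,,\label{eq:zero}\\
\sum_sV_P[-s]V_Q[s]\,t^{-s}&=\exp\Big(\sum_{l\ge0}(-1)^lR_lL_l(1/t)\Big)M(t)\,.\label{eq:infty}
\end{align}
Here $L_l(t):=\sum_{j\ge1}j^{l-1}t^j$, and $M(t)$ is the component $\F_\mu\to\F_\mu$ of
\[
\exp\Big(\sum_{j\ge1}\big(P(j)t^j+Q(j)\big)\frac{z_j}{j}\Big)\exp\Big(\sum_{j\ge1}\big(P(-j)t^{-j}+Q(-j)\big)\frac{\partial}{\partial z_j}\Big)\,.
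\]
So $M(t)$ is a Laurent polynomial in $t$. Since $\xi_0+\eta_0=0$, the part of $M(1)$ of weight zero is the identity.

We have $L_0(t)=-\ln(1-t)$, $L_1(t)=t/(1-t)$ and $L_{l+1}(t)=tL_l'(t)$. Hence, for $l\ge1$, the function $L_l$ is rational, and its only pole is at $t=1$, with leading term $(l-1)!/(1-t)^l$. Moreover, $-L_1(1/t)=L_1(t)+1$, and so $(-1)^lL_l(1/t)=L_l(t)$ for $l\ge2$. Put
\[
K(t):=(1-t)^d\exp\Big(\sum_{l\ge1}R_lL_l(t)\Big)\,.
\]
Then (\ref{eq:zero}) is the expansion of $K(t)M(t)$ at $0$. As $d$ is odd, (\ref{eq:infty}) is the expansion of $-t^{-d}e^{R_1}K(t)M(t)$ at $\infty$.

Near $t=1$, the part of $K(t)$ of total weight $w$ equals $(1-t)^{d-w}$ times the corresponding part of $\Gamma$, plus higher powers of $1-t$. So the part of $t^{-\lambda}K(t)M(t)\,dt$ of weight $(\lambda,\lambda)$ has residue $-\Gamma_{\lambda,\lambda}\cdot I$ at $1$. It has no other poles outside $0$ and $\infty$. The residues sum to zero, which means that, on $\F_\mu$,
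\[
\Gamma_{\lambda,\lambda}\cdot I=\Big(V_Q[1-\lambda]\cdot V_P[\lambda-1]+e^{\sqrt d\,\xi_1}V_P[-\lambda]\cdot e^{-\sqrt d\,\eta_1}V_Q[\lambda]\Big)_{\lambda,\lambda}\,.
\]
In each product on the right, one factor depends only on $\xi$ and the other only on $\eta$. Now replace the $\xi$-monomials and the $\eta$-monomials of weight $\lambda$ by linear forms in $p(\lambda)-p(\lambda-1)$ variables $x_i$. By the Claim, this can be done so that $\Gamma_{\lambda,\lambda}$ becomes $\sum x_i^2$. We obtain
\[
\Big(\sum x_i^2\Big)I=E_1(x)E_2(x)+E_3(x)E_4(x)\,,
\]
where the matrices are linear in $x$, and the products pass through $\F_{\mu+\lambda-1}$ and $\F_{\mu+\lambda}$. Multiplying by $y^t$ and $y$ expresses $(\sum x_i^2)(\sum y_j^2)$ as a sum of at most $2p(\lambda+\mu)$ products of two bilinear forms. Over $\C$, a product is a sum of two squares.
\end{proof}

\begin{cor}\label{cor:upper}
Both $\sigma(k,r)$ and $\nu(k,r)$ are at most $e^c(g+2)^{O(1)}$.
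\end{cor}

\begin{proof}
Let $\kappa:=\pi\sqrt{2/3}$. We use the classical estimates $p(m)\le e^{\kappa\sqrt m}$ and $p(m)=\Theta(e^{\kappa\sqrt m}/(m+1))$ \cite{HR}. The difference $p(m)-p(m-1)$ counts partitions with no part equal to $1$. It is positive and non-decreasing for $m\ge2$, and so it is at least $p(m)/(m+1)$.

Take the least $\lambda\ge2$ with $p(\lambda)-p(\lambda-1)\ge k$, and the least $\mu$ with $p(\mu)\ge r$. Put $a':=\kappa\sqrt\lambda$ and $b':=\kappa\sqrt\mu$. Then $a\le a'\le a+O(\ln(a+2))$, $b'\ge b$ and $p(\mu)=O(r)$. The function $\sqrt{a'^2+t^2}-t$ decreases in $t$, so
\[
\sigma(k,r)\le4p(\lambda+\mu)\le O(r)\exp\big(\sqrt{a'^2+b'^2}-b'\big)\le O\big(\exp\sqrt{a'^2+b^2}\big)\,.
\]
Since $a^2/(2c)\le g\le a$ and $\ln(t+2)/t$ is decreasing,
\[
\sqrt{a'^2+b^2}-c\le\frac{a'^2-a^2}{2c}\le O\Big(\frac{g\ln(a+2)}{a}\Big)\le O(\ln(g+2))\,.
\]
The bound on $\nu$ follows from Example 1, as $r\le e^c$.
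\end{proof}

\paragraph{Example 3 -- matrices of nearly full rank}
Fix $0<\eps<1$. For large $n$, we construct $\exp(\Omega(\eps\sqrt{\ln n}))$ anticommuting $n\times n$ matrices of rank at least $(1-\eps)n$.

Let $L$ be a constant to be chosen, $r:=\lfloor n^{1/(2L)}\rfloor$ and $k:=\lfloor\exp\sqrt{\ln r}\rfloor$. Then $g\le1/2$. By Corollary \ref{cor:upper}, Example 1 provides $e_1,\dots,e_k$ and $J$ of dimension $n_0\le Cr$, with $C$ absolute. Let
\[
\hat e_i:=\sum_{l=1}^LJ^{\otimes(l-1)}\otimes e_i\otimes I^{\otimes(L-l)}\,.
\]
Summands with different $l$ always anticommute. Hence $\hat e_1,\dots,\hat e_k$ anticommute, and $\hat e_i^{\,2}=\sum_lI^{\otimes(l-1)}\otimes e_i^2\otimes I^{\otimes(L-l)}$.

The nilpotent matrix $e_i^2$ has $r$ Jordan blocks of size two, and its other blocks have size one. So $\hat e_i^{\,2}$ is a direct sum of raising operators of $\mathfrak{sl}_2$ on spaces $(\C^2)^{\otimes s}$. Such an operator has a kernel of dimension $\binom{s}{\lfloor s/2\rfloor}\le2^s/\sqrt{s+1}$. If the summands are weighted by dimension, $s$ is binomially distributed with parameters $L$ and $2r/n_0\ge2/C$. Thus
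\[
\frac{\dim\ker\hat e_i}{n_0^L}\le\mathbb E\frac1{\sqrt{s+1}}\le\Big(\mathbb E\frac1{s+1}\Big)^{1/2}\le\Big(\frac{C}{2(L+1)}\Big)^{1/2}\,.
\]
This is at most $\eps/2$ for some $L=O(\eps^{-2})$. Since $n_0^L=o(n)$, it remains to take the direct sum of $\lfloor n/n_0^L\rfloor$ copies of the family and to pad it with zeros.

\section{Lower bounds on dimension}\label{sec:lower}

The lower bounds use only the following consequence of anticommutativity. A \emph{$(k,r,n)$-system} consists of matrices $U_i\in\C^{n\times r}$ and $W_i\in\C^{r\times n}$, $i\in[k]$, such that
\begin{equation}\label{eq:system}
W_jU_i+W_iU_j=\delta_{ij}Q_i\,,\qquad\hbox{where } Q_1,\dots,Q_k \hbox{ are invertible.}
\end{equation}
The system is \emph{plain} if every $Q_i$ is the identity. Clearly, $n\ge r$ in any system.

An anticommuting family in $\C^{n\times n}$ with $\rk(e_i^2)\ge r$ gives a $(k,r,n)$-system: take $U_i:=e_iG$ and $W_i:=G'e_i$, for generic $G\in\C^{n\times r}$ and $G'\in\C^{r\times n}$. By (\ref{eq:hurwitz}), a formula (\ref{eq:sos}) gives a plain $(k,r,N)$-system.

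A \emph{placed tensor} is a tensor in which every index, or \emph{leg}, has been assigned a point of the plane, its \emph{site}. Several legs may have the same site. For a finite $S\subseteq\R^2$, let $\delta(S)$ be half the perimeter of the convex hull of $S$, so that $\delta(\{u,v\})=|u-v|$.

\begin{theorem}[Euclidean pricing, {\cite[Theorem 1.1]{OAI}}]\label{thm:price}
One can assign a price $H(T)\in[0,\infty)$ to every non-zero placed tensor $T$, and put $H(0):=-\infty$, so that the following hold.
\begin{enumerate}
\item\label{P:product} $H(T\otimes T')=H(T)+H(T')$.
\item\label{P:local} The price does not increase when a linear map is applied to the tensor product of the legs at one site. Legs of dimension one can be added or dropped.
\item\label{P:label} The tensor $\sum_{i\in[q]}\ket i\otimes\dots\otimes\ket i$, with one leg at each point of $S$, has price $\delta(S)\ln q$.
\item\label{P:sum} If $T_1,\dots,T_m$ have the same legs and sites, and $S$ is a set of at least two points containing the sites, then $e^{H(T_1+\dots+T_m)/\delta(S)}\le\sum_je^{H(T_j)/\delta(S)}$. In particular, $H(\sum_jT_j)\le\max_jH(T_j)+\delta(S)\ln m$.
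\item\label{P:motion} $H$ is invariant under isometries of the plane.
\end{enumerate}
\end{theorem}

\noindent
This is the planar case of the theorem as presented in \cite[Section 4]{Raz}, with natural logarithms. The function $e^{H/\delta(S)}$ is the spectral point denoted there by $F_S$.

The tensor in \ref{P:label} is a \emph{shared label} of size $q$, or a \emph{wire} of dimension $q$ if it has two legs. By a \emph{network} we mean a tensor network with nodes placed in the plane and straight edges, in which every open edge ends at the site of its leg. Nodes may coincide, and an edge can be bent by inserting an identity node. The \emph{cost} of a network is the sum, over its edges, of the length times the logarithm of the dimension. The tensor computed by a network is obtained from a product of wires by local maps. By \ref{P:product}--\ref{P:label}, \emph{its price is at most the cost of the network}.

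We read (\ref{eq:system}) as an identity
\[
T=A+B
\]
between tensors with four legs. The \emph{left} leg $i$ and the \emph{right} leg $j$ have dimension $k$. The \emph{bottom} and \emph{top} legs have dimension $r$; they are the column and row indices of the matrices
\[
T_{ij}=\delta_{ij}Q_i\,,\qquad A_{ij}=W_jU_i\,,\qquad B_{ij}=W_iU_j\,.
\]
Each of $A$ and $B$ has a network with two nodes, joined by an edge of dimension $n$. The \emph{first} node holds the left leg, and the \emph{second} node holds the right leg. In $A$, the first node holds the bottom leg and the second the top leg. In $B$, it is the other way round.

For a plain system, $T$ is a product of two wires and we know its price. The next lemma shows that the matrices $Q_i$ cannot make it cheaper. The idea is to tell the index $i$ to the bottom legs, with the help of extra wires whose price is then recovered in full. For this we adapt a degeneration of Strassen \cite{Strassen} and of Vrana and Christandl \cite{VC}, which turns a cycle of wires into a shared label.

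\begin{lemma}\label{lem:untwist}
Let $x,y_1,\dots,y_m,x'$ be distinct points lying in this cyclic order on the boundary of their convex hull, and let $y_1',\dots,y_m'$ be arbitrary. Place the tensor
\[
T^{(m)}:=\sum_{i\in[k]}\ket i\otimes\ket i\otimes Q_i^{\otimes m}
\]
so that the first two legs are at $x$ and $x'$, and the legs of the $t$-th copy of $Q_i$ are at $y_t$ and $y_t'$. Then
\[
H(T^{(m)})\ge a|x-x'|+b\sum_{t=1}^m|y_t-y_t'|\,.
\]
\end{lemma}

\begin{proof}
We first recall why degenerations do not increase the price. Suppose that local maps turn a tensor $Z$ into $Z(s)=Z_0+sZ_1+\dots+s^dZ_d$, for every $s\neq0$. By interpolation, $Z_0^{\otimes q}$ is a linear combination of $dq+1$ tensors $Z(s)^{\otimes q}$. So $qH(Z_0)\le qH(Z)+o(q)$ by Theorem \ref{thm:price}, and $H(Z_0)\le H(Z)$.

The $q$-th tensor power of $T^{(m)}$ has the same form as $T^{(m)}$, with an index $0\le i<K:=k^q$ and invertible matrices $Q_i$ of size $r^q$. Add wires along the path $x,y_1,\dots,y_m,x'$, carrying indices $j_0,\dots,j_m$ with $0\le j_t<(t+1)K$. Then $x$ holds $i,j_0$, the site $y_t$ holds $j_{t-1},j_t$, and $x'$ holds $i,j_m$. The non-negative integer
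\[
w:=\sum_{t=1}^m(j_t-j_{t-1}-i)^2=(mi^2+2ij_0)+\sum_{t=1}^m(j_t-j_{t-1})^2-2ij_m
\]
is a sum of terms each of which depends on the indices at a single site. So local maps can multiply every entry by $s^w$, and the tensor degenerates to its part with $w=0$.

In this part, $i$ and $j_0$ range freely over $\{0,\dots,K-1\}$, and $j_t=j_0+ti$. At every site of the path, the indices held there determine the pair $(i,j_0)$ and are determined by it. In particular, a local map at $y_t$ can cancel $Q_i$. What remains is a shared label of size $K^2$ on $\{x,y_1,\dots,y_m,x'\}$, times wires of dimension $r^q$ from $y_t$ to $y_t'$.

Let $\ell$ be the length of the path. The convex hull has perimeter $\ell+|x-x'|$, and hence
\[
qH(T^{(m)})+\ell\ln((m+1)K)\ge\frac{\ell+|x-x'|}{2}\ln(K^2)+qb\sum_t|y_t-y_t'|\,.
\]
The terms $\ell\ln K$ cancel. Divide by $q$ and let $q\to\infty$.
\end{proof}

This already gives a first bound. Networks with two inner nodes are used in the same way in \cite[Lemma 5.2]{Raz}. We know the work of Liu and Sra only from the account in \cite{Raz}, and we claim no novelty for the plain case of the next proposition.

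\begin{prop}\label{prop:first}
Every $(k,r,n)$-system satisfies $\ln n\ge c-3\sqrt{1+\min(a,b)}$.
\end{prop}

\begin{proof}
Place the left, right, bottom and top legs at $(-1,0)$, $(1,0)$, $(0,-1)$ and $(0,1)$. By Lemma \ref{lem:untwist}, $H(T)\ge2a+2b$. Let $0<\tau\le1$ and $z:=(\tau/c)(a,b)$. Put the first node of $A$ at $-z/2$ and the second at $z/2$. We use the inequality
\begin{equation}\label{eq:length}
\sqrt{u^2+v^2}\le u+v^2/(2u)\qquad(u>0)\,.
\end{equation}
It gives
\begin{align*}
H(A)&\le a|(2,0)-z|+b|(0,2)-z|+\tau\ln n\\
&\le2a+2b-\tau(c-\ln n)+\tau^2\frac{ab(a+b)}{2c^2}\,.
\end{align*}
The last fraction is at most $\min(a,b)$. The same bound holds for $B$, with $z:=(\tau/c)(a,-b)$. The four sites have $\delta=2\sqrt2$, and $2\sqrt2\ln2<2$. So Theorem \ref{thm:price}\ref{P:sum} yields $c-\ln n\le\tau\min(a,b)+2/\tau$. Take $\tau:=(1+\min(a,b))^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
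Let $r_1\ge r_2\ge\cdots$ be the non-zero ranks of the squares. For $j\ge2$, the corresponding first $j$ matrices give a $(j,r_j,n)$-system. Since $a+b\le\sqrt2\,c$, Proposition \ref{prop:first} shows that
\[
jr_j\le M:=\exp\big(\sqrt2\,(\ln n+3\sqrt{1+\ln n})\big)\,.
\]
This also holds for $j=1$. Hence $\sum_jr_j\le\sum_{j\le M}M/j\le M(1+\ln M)$, which is the upper bound.

Conversely, Corollary \ref{cor:upper} gives $\nu(k,k)\le n$ for some $k\ge n^{1/\sqrt2}(\ln n)^{-O(1)}$. The resulting family has $\sum_i\rk(e_i^2)\ge k^2$.
\end{proof}

\section{A sharper bound}\label{sec:sharp}

We now reduce the error in Proposition \ref{prop:first} to $O(\sqrt g+1)$.

\begin{theorem}\label{thm:sharp}
Every $(k,r,n)$-system satisfies $\ln n\ge c-O(\sqrt g+1)$.
\end{theorem}

In the networks of Proposition \ref{prop:first}, $A$ shifts the horizontal wire upwards and $B$ shifts it downwards. When $a$ is much smaller than $b$, most of the error comes from bringing this wire back. We will let it cross a fan of almost vertical wires, and expand the tensor so that an $A$ is directly followed by a $B$. The two shifts then cancel. One fan produces too many terms. We therefore use many fans, and show that a term is cheap if its place of switching from $A$ to $B$ varies much from fan to fan.

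\begin{proof}
Let $\gamma:=c-\ln n$. If $a\ge b$ then $g\ge a/3$, and Proposition \ref{prop:first} suffices. Also, $\gamma\le g$ because $n\ge r$. So we may assume that $a\le b$ and that $g$, and hence $a$, exceeds a large absolute constant. Put
\[
h:=\frac1{\sqrt c}\,,\qquad\Delta:=\frac1{ah}\,,\qquad m:=\lceil a^{-1/4}/h\rceil\,,\qquad R:=\lceil a^{1/8}\rceil\,.
\]
Then $\Delta^{-2}=a^2/c$ lies between $g$ and $2g$. In particular $a\le c\le a^2$, and
\[
a^{-1/2}\le\Delta\le1/20\,,\qquad a^{-1/4}\le mh\le2a^{-1/4}\le1/10\,,\qquad m\le a\,.
\]
It is enough to derive a contradiction from the assumption $\gamma\Delta\ge30$.

\paragraph{The tensor}
For $f\in[R]$ and an integer $-m\le t\le m$, consider the segment
\[
\ell_{f,t}:=\big\{\big(100fmh+th(20+s),\,s\big):-1\le s\le1\big\}\,.
\]
The segments with a given $f$ form the \emph{$f$-th fan}. All segments lie in $(0,1/2)\times[-1,1]$. Every horizontal line of height in $[-1,1]$ meets them in the lexicographic order of $(f,t)$, at points at least $19h$ apart.

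Take one copy $T_{f,t}=A_{f,t}+B_{f,t}$ of $T$ for each segment, with its bottom and top legs at the lower and upper ends of the segment. Join the right leg of each copy to the left leg of the next one. Place the two remaining legs at $x:=(-1,0)$ and $x':=(2,0)$. The resulting tensor $Z$ is of the kind considered in Lemma \ref{lem:untwist}, and so
\[
H(Z)\ge H_0:=3a+b\sum_{f,t}\mathrm{length}(\ell_{f,t})\,.
\]
In each fan, expand the chain up to the first occurrence of $B$:
\[
T_{f,-m}\cdots T_{f,m}=\sum_{t=-m-1}^{m}A_{f,-m}\cdots A_{f,t}\,B_{f,t+1}\,T_{f,t+2}\cdots T_{f,m}\,.
\]
The term $t=-m-1$ starts with $B_{f,-m}$, and the term $t=m$ consists of $A$'s only. This writes $Z$ as a sum of tensors $Z_{\bar t}$, where $\bar t=(t_1,\dots,t_R)$. All the sites lie in the rectangle $[-1,2]\times[-1,1]$, which has half-perimeter $5$. By Theorem \ref{thm:price}\ref{P:sum},
\begin{equation}\label{eq:kraft}
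\sum_{\bar t}e^{-(H_0-H(Z_{\bar t}))/5}\ge1\,.
\end{equation}

\paragraph{The networks}
We build a network for $Z_{\bar t}$ from left to right. The path of edges of dimension $k$ starts at $x$ and runs horizontally. When it meets a segment at a point $u$, we put the nodes of the corresponding factor at $u$. If we do nothing else, the cost is $H_0$.

At a factor $A$ or $B$ we may instead make a \emph{step of height $\theta$}, where $|\theta|\le3\Delta$, and $\theta>0$ for $A$ and $\theta<0$ for $B$. Below, the upper sign refers to $A$ and the lower sign to $B$. Let $d=(d_1,d_2)$ be the upward unit vector along the segment $\ell_{f,t}$. Thus $d_1/d_2=th$ and $d_2^{-2}\le1.01$. Put
\[
w:=(a,0)\pm bd\,,\qquad\tau:=\frac{|\theta|}{bd_2}\,,\qquad z=(z_1,z_2):=\tau w\,,
\]
so that $z_2=\theta$. The first node stays at $u$, the second is put at $u+z$, and the path continues horizontally from there. The point $u+z$ lies to the right of $\ell_{f,t}$, at horizontal distance $\tau a$. As $c\le\sqrt2\,b$, we have $\tau a\le1.5|\theta|a/c=1.5h|\theta|/\Delta<5h$. So the next segment is still ahead. In all our networks, the height of the path stays in $[-2\Delta,2\Delta]$.

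\begin{claim*}
A step of height $\theta$ at $\ell_{f,t}$ lowers the cost by at least $t\theta/\Delta+\gamma|\theta|-2\theta^2/\Delta^2$.
\end{claim*}

\noindent
Indeed, the total length of the horizontal edges drops by $z_1$, and the edge of dimension $n$ costs $|z|\ln n$. Of the two edges of dimension $r$, one is unchanged and the other has its inner end moved by $z$. Since $|z|\le7\Delta$, the moved edge has a component of at least $1/2$ along the segment, and its component across the segment is at most $\tau a$. By (\ref{eq:length}), its length drops by at least $\pm\ip zd-(\tau a)^2$. The saving is therefore at least
\[
\ip zw-|z|\ln n-b(\tau a)^2=\tau|w|(|w|-c)+\gamma|z|-b(\tau a)^2\,.
\]
Now $|w|(|w|-c)\ge(|w|^2-c^2)/2=\pm abd_1$. So the first term is at least $a\theta d_1/d_2=t\theta/\Delta$. Finally, $|z|\ge|\theta|$, and $b(\tau a)^2=\theta^2a^2/(bd_2^2)\le2\theta^2/\Delta^2$. This proves the Claim. The savings of different steps add up, because they concern different segments.

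\paragraph{Terms which switch in every fan}
Assume that $-m\le t_f<m$ for all $f$. Put $s_0=s_R:=0$, and $s_f:=\Delta\,\mathrm{sign}(t_f-t_{f+1})$ for $0<f<R$. In the $f$-th fan, step up from height $s_{f-1}$ to $2\Delta$ at $A_{f,t_f}$, and then step down to $s_f$ at $B_{f,t_f+1}$. Both steps have $\Delta\le|\theta|\le3\Delta$. Together they save at least
\[
\frac{t_f(2\Delta-s_{f-1})+(t_f+1)(s_f-2\Delta)}{\Delta}+2\gamma\Delta-36\ge\frac{t_f(s_f-s_{f-1})}{\Delta}+21\,.
\]
The path ends at height $0$, and so it reaches $x'$. Summing over $f$,
\[
H_0-H(Z_{\bar t})\ge21R+\sum_{f=1}^{R-1}|t_f-t_{f+1}|\,.
\]
Since $\sum_{j\in\mathbb Z}e^{-|j|/5}<e^3$, these terms contribute at most $2m\,e^{3R}e^{-21R/5}\le2a\,e^{-R}$ to (\ref{eq:kraft}).

\paragraph{The remaining terms}
If some $t_f$ equals $m$, we make a single step, of height $\theta=a^{-1/2}$, at $A_{f,m}$. Otherwise some $t_f$ equals $-m-1$, and we make a single step of height $\theta=-a^{-1/2}$ at $B_{f,-m}$. Either step saves at least $mh\sqrt a-2\ge a^{1/4}-2$. The path continues horizontally until its first coordinate is $1$, and then goes straight to $x'$. This adds at most $a\theta^2/2=1/2$ to the cost. So these terms contribute at most $(2a+2)^Re^{-(a^{1/4}-3)/5}$ to (\ref{eq:kraft}).

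As $R=\lceil a^{1/8}\rceil$, both contributions tend to zero when $a$ grows. This contradicts (\ref{eq:kraft}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:sharp} with Corollary \ref{cor:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
If $\rk(e_i)\ge\rho n$, then Sylvester's inequality gives $\rk(e_i^2)\ge r:=\lceil(2\rho-1)n\rceil$. By Theorem \ref{thm:sharp},
\[
g-O(\sqrt g+1)\le\ln(n/r)\le-\ln(2\rho-1)\,.
\]
Hence $g$ is bounded in terms of $\rho$, and $\ln^2k=g(2b+g)=O(\ln n)$. A matching family is given by Example 3, with $\eps:=1-\rho$.
\end{proof}

\section{Sum-of-squares formulas}\label{sec:sos}

Part \ref{sos:2} of Theorem \ref{thm:sos} and the upper bound in part \ref{sos:1} follow from Theorem \ref{thm:sharp} and Corollary \ref{cor:upper}. It remains to prove the lower bound in \ref{sos:1}.

The identity $T=A+B$ of a plain system can be applied to any two edges of dimensions $k$ and $r$, in any network. In Proposition \ref{prop:first} we applied it to two wires, and the error came from the quadratic term in (\ref{eq:length}). We now replace each wire by a tensor for which this term is absent.

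\begin{lemma}\label{lem:beam}
Let $k\ge2$, and let $\omega\in\R^2$ be a unit vector. There is a non-zero placed tensor $V$, with sites within distance $4$ of the origin, which has the following property. $V$ is obtained by joining two tensors $V^-$ and $V^+$ along one leg of dimension $k$, their \emph{free leg}. For all $u,v\in\R^2$ with $|u|,|v|\le1/2$, there are networks for $V^-$ with its free leg at $u$, and for $V^+$ with its free leg at $v$, of total cost at most
\[
H(V)-a\ip{\omega}{v-u}+O(\ln(a+2))\,.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:price}\ref{P:motion}, it is enough to prove this for some unit vector $\omega$.

A representation of a Clifford algebra gives a plain $(k,q,q)$-system for some $q$. In this proof, $A$ and $B$ refer to that system. We call a directed wire of dimension $q$ a \emph{rail}. The inner edge of $A$ and $B$ has the same dimension as a rail. So $A$ carries a path of dimension $k$ forward along a rail, and $B$ carries it backward, at no cost beyond that of the rail.

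Let $x:=(-1,0)$, $m:=\lceil a\rceil$, and $d_t:=(-\cos(\pi t/m),\sin(\pi t/m))$ for $0\le t\le m$. Take rails from $x-3d_t$ to $x+3d_t$, and let $\Pi$ be their total price. Multiply them by a wire of dimension $k$ with one leg at $x$ and the other leg free. Apply $T=A+B$ to this wire and the rails $0,1,\dots,m$ in turn, stopping at the first $B$. The product becomes $\sum_{t=-1}^mV_t$, where $V_t$ consists of the chain $A_0\cdots A_tB_{t+1}$ and the untouched rails. For $t=-1$ the chain is $B_0$, and for $t=m$ it is $A_0\cdots A_m$.

Let $\psi_t(u)$ be the distance from $u$ to the line $x+\R d_t$, and put $\psi_{-1}:=\psi_0$. We claim that, for $|u|\le1$, the tensor $V_t$ with its free leg at $u$ has a network of cost at most
\begin{equation}\label{eq:fan}
\Pi+a\psi_t(u)+13\,.
\end{equation}
For $0\le t<m$, let $x+sd_t$ be the point of the line nearest to $u$; then $|s|\le2$. Put the nodes of $A_0,\dots,A_{t-1}$ at $x$. Use $A_t$ to carry the path to $x+2d_t$, and take an edge to $x+2d_{t+1}$. Use $B_{t+1}$ to carry the path to $x+sd_{t+1}$, and take an edge to $u$. The two edges have total length at most $\psi_t(u)+4\pi/m$. For $t\in\{-1,m\}$, the line is the horizontal axis. Then $B_0$, respectively $A_m$, carries the path from $x$ to the right, up to the point nearest to $u$. This proves (\ref{eq:fan}).

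Reflect the construction in the vertical axis, obtaining $V'_t$ and $\psi'_t$. Join the free legs of $\sum_tV_t$ and $\sum_tV'_t$. The result is a wire from $(-1,0)$ to $(1,0)$ times all the rails, and it has price $2a+2\Pi$. Its sites lie in a disc of radius $4$, so they have $\delta\le13$. By Theorem \ref{thm:price}\ref{P:sum}, we can choose $V^-:=V_t$ and $V^+:=V'_{t'}$ whose join $V$ satisfies
\begin{equation}\label{eq:V}
H(V)\ge2a+2\Pi-26\ln(m+2)\,.
\end{equation}
Write $\psi:=\psi_t$, $\psi':=\psi'_{t'}$ and $\eps:=26(\ln(m+2)+1)/a$. Joining the two networks at a common point $u$ gives a network for $V$. So (\ref{eq:fan}) and (\ref{eq:V}) imply
\begin{equation}\label{eq:flat}
\psi(u)+\psi'(u)\ge2-\eps\qquad\hbox{whenever }|u|\le1\,.
\end{equation}

We deduce that, for some unit vector $\omega$,
\begin{equation}\label{eq:linear}
\psi(u)+\psi'(v)\le2-\ip{\omega}{v-u}+4\eps\qquad\hbox{whenever }|u|,|v|\le1/2\,.
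\end{equation}
Note that $\psi(0),\psi'(0)\le1$. If $\eps\ge1/2$, any $\omega$ will do, since the left-hand side is at most $3$. Otherwise (\ref{eq:flat}) gives $\psi(0),\psi'(0)>1/2$, so both lines miss the disc of radius $1/2$. On this disc, $\psi(u)=\psi(0)+\ip{\omega}{u}$ and $\psi'(v)=\psi'(0)-\ip{\omega'}{v}$ for some unit vectors $\omega,\omega'$. Now (\ref{eq:flat}) forces $|\omega-\omega'|\le2\eps$, and (\ref{eq:linear}) follows.

The lemma follows from (\ref{eq:fan}), (\ref{eq:V}) and (\ref{eq:linear}), because $a\eps=O(\ln(a+2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Take a plain $(k,r,N)$-system with $N=\sigma(k,r)$. Let $V_1$ be given by Lemma \ref{lem:beam} for dimension $k$ and $\omega=(1,0)$, and let $V_2$ be given for dimension $r$ and $\omega=(0,1)$. Apply $T=A+B$ to the two joining edges of $V_1\otimes V_2$. This gives $V_1\otimes V_2=Z_A+Z_B$, where $V_1^-$, $V_1^+$, $V_2^-$, $V_2^+$ are attached to the left, right, bottom and top legs of $A$ or $B$.

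For $Z_A$, let $z:=(a,b)/c$, and for $Z_B$, let $z:=(a,-b)/c$. In both cases, put the first node at $-z/2$ and the second at $z/2$. The free legs of $V_1^-$ and $V_1^+$ are at the first and the second node. So are those of $V_2^-$ and $V_2^+$ in $Z_A$, while in $Z_B$ they are interchanged. By the lemma, both $Z_A$ and $Z_B$ have price at most
\[
H(V_1)-\frac{a^2}{c}+H(V_2)-\frac{b^2}{c}+\ln N+O(\ln(c+2))\,.
\]
By Theorem \ref{thm:price}, one of them has price at least $H(V_1)+H(V_2)-13\ln2$. Hence $\ln N\ge c-O(\ln(c+2))$.
\end{proof}

We leave two problems open. The formulas of Example 2 use complex coefficients, and the least number of squares is known to depend on the field \cite{ZZ}. We do not know whether real formulas come close to the bounds of Theorem \ref{thm:sos}. Nor do we know how the constant in Theorem \ref{thm:large} behaves as $\rho\to1$. Example 3 shows that it is $\Omega(1-\rho)$.

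\begin{thebibliography}{99}

\bibitem{Gaspers} S.~Gaspers. A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem{HR} G.~H. Hardy and S.~Ramanujan. Asymptotic formulae in combinatory analysis. \emph{Proc. London Math. Soc. (2)}, 17:75--115, 1918.

\bibitem{Hrubes} P.~Hrube\v{s}. On families of anticommuting matrices. arXiv:1412.5893, 2014.

\bibitem{Hrubes24} P.~Hrube\v{s}. A subquadratic upper bound on sum-of-squares composition formulas. In \emph{Computational Complexity Conference}, LIPIcs 300, article 12, 2024.

\bibitem{HWY} P.~Hrube\v{s}, A.~Wigderson and A.~Yehudayoff. Non-commutative circuits and the sum-of-squares problem. \emph{J. Amer. Math. Soc.}, 24:871--898, 2011.

\bibitem{Hurwitz} A.~Hurwitz. \"Uber die Komposition der quadratischen Formen von beliebig vielen Variablen. \emph{Nachr. Ges. Wiss. G\"ottingen}, 309--316, 1898.

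\bibitem{Kac} V.~Kac. \emph{Vertex Algebras for Beginners}. Second edition, American Mathematical Society, 1998.

\bibitem{OAI} OpenAI. Preprint proving the existence of compatible Euclidean prices for tensors, November 2026. Reference [OAI26a] of \cite{Raz}; quoted here from Section 4 of that paper.

\bibitem{Raz} R.~Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem{Shapiro} D.~B. Shapiro. \emph{Compositions of Quadratic Forms}. De Gruyter, 2000.

\bibitem{Strassen} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem{VC} P.~Vrana and M.~Christandl. Entanglement distillation from Greenberger--Horne--Zeilinger shares. \emph{Comm. Math. Phys.}, 352:621--627, 2017.

\bibitem{ZZ} C.~Zhang and H.~Zhu. The Hurwitz sum-of-squares problem depends on the base field. arXiv:2605.00590, 2026.

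\end{thebibliography}

\end{document}
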